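\documentclass[prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Criterion for a Lifshitz Point in the Phase Diagram of Mass-Imbalanced Fermi Mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the line of continuous superfluid transitions of an imbalanced Fermi mixture ends in a Lifshitz point rather than a tricritical point. The mean-field Landau coefficients obey an identity that holds for all masses, temperatures and scattering lengths. At positive average chemical potential, it puts the Lifshitz point first precisely when pairing lowers the total density. This never happens for equal masses, or on the light-atom flank of the critical line. On the heavy-atom flank, any mass imbalance suffices at weak enough attraction, and we find the threshold in closed form. For mass ratios from 6.5 to 9.8, which include ${}^6$Li-${}^{40}$K and ${}^6$Li-${}^{53}$Cr, we prove that the Lifshitz point is present at unitarity and at every negative scattering length. We also prove that an arbitrarily small anisotropy of the heavy mass makes it uniaxial, the type that thermal fluctuations do not forbid in three dimensions.
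\end{abstract}

\maketitle

\emph{Introduction.} --- Ultracold Fermi mixtures allow pairing to be studied while the interaction and the mismatch of the Fermi surfaces are varied independently. For two spin states of one atom, a mismatch makes the superfluid transition first order below a tricritical point \cite{Shin}. Resonant mixtures of different atoms add the mass ratio $r$ as a parameter. They now include ${}^{161}$Dy-${}^{40}$K \cite{DyK}, ${}^6$Li-${}^{40}$K \cite{LiK} and ${}^6$Li-${}^{53}$Cr \cite{LiCr}, with $r\simeq4.0$, $6.6$ and $8.8$. A main goal with these systems is the modulated superfluid of Fulde, Ferrell, Larkin and Ovchinnikov \cite{FFLO}, which branches off the critical line at a Lifshitz point.

Gubbels, Baarsma and Stoof found such a point numerically for the unitary ${}^6$Li-${}^{40}$K mixture with a majority of heavy atoms \cite{GBS}. Later numerical work treated other masses and couplings \cite{BGS,Roscher,Wang} and compared candidate phases below the Lifshitz point \cite{BS}. At unitarity, modulated phases were estimated to require $r\gtrsim3$ \cite{Roscher}. On the analytical side, a quantum Lifshitz point was located on the BEC side of the resonance \cite{ZJ}, and a first-order transition was proved for the translation-invariant equal-mass model \cite{LR}. What decides between a Lifshitz and a tricritical point has remained unclear. The two coincide in the weak-coupling limit \cite{Buzdin,CN} and separate away from it \cite{Parish}, and even for equal masses their order was reported to depend on the coupling \cite{BGS}.

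In this Letter we derive an identity between the Landau coefficients that decides this question for every mass ratio and coupling. It shows that for equal masses the tricritical point always comes first, in contrast to Ref.~\cite{BGS}. It also shows that the mass ratio needed for a Lifshitz point tends to one exponentially fast on the BCS side. We then extend the finding of Ref.~\cite{GBS} to an interval of mass ratios and to all couplings from unitarity to the BCS limit, with a proof that uses no numerical solution.

All these results concern the mean-field potential for zero-range interactions. They allow for the selfenergy and screening corrections of Ref.~\cite{GBS}, but not for critical fluctuations of the order parameter. The latter matter, because an isotropic Lifshitz point has lower critical dimension 4, while a uniaxial one has $5/2$ \cite{Grest,Zdybel}. Our last result is that the Lifshitz point of the unitary mixture becomes uniaxial when the heavy atoms are made slightly heavier along one axis.

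\emph{Phase diagram.} --- Near a continuous transition, the thermodynamic potential is
\begin{equation}
\Omega=\int d{\bf x}\left\{\gamma|\nabla\Delta|^2+\alpha|\Delta|^2+\frac{\beta}{2}|\Delta|^4+\dots\right\}.
\end{equation}
On the critical line $\alpha=0$, a zero of $\beta$ is a tricritical point and a zero of $\gamma$ is a Lifshitz point. We call the latter \emph{regular} if $\beta>0$. If $\beta<0$, it is hidden behind a first-order transition.

We set $\hbar=k_{\rm B}=1$ and label the light and heavy atoms by $+$ and $-$. Let $r=m_-/m_+\geq1$, $M=m_++m_-$, $m=2m_+m_-/M$, $\epsilon=k^2/2m$ and $\mu_\pm=\mu\pm h$. The atomic dispersions are
\begin{equation}
\xi_\pm=(1\pm\eta)(\epsilon-\mu)\pm E,\qquad \eta=\frac{r-1}{r+1},\qquad E=\eta\mu-h,
\label{xi}
\end{equation}
so that the Fermi spheres match at $E=0$. With Fermi distributions $N_\pm$, scattering length $a$ and $\int_{\bf k}=\int d{\bf k}/(2\pi)^3$, we have
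\begin{equation}
\alpha=-\frac{m}{4\pi a}-\chi,\qquad
\chi=\int_{\bf k}\left(f-\frac1{2\epsilon}\right),\qquad
f=\frac{1-N_+-N_-}{2(\epsilon-\mu)}>0 .
\end{equation}
If $\mu\leq0$, then $f<1/2\epsilon$ and $\chi<0$. For $1/a\leq0$ the critical line thus has $\mu>0$, which we assume from now on.

Let $g_\pm=1/(\xi_\pm\mp i\omega)$, with $\omega$ a fermionic Matsubara frequency. For pairs of momentum ${\bf q}$, the quadratic coefficient $\alpha({\bf q})$ is a constant minus $T\sum_\omega\int_{\bf k}g_+({\bf k})g_-({\bf k}-{\bf q})$. Expanding in ${\bf q}$ and integrating by parts gives the gradient coefficient along the axis $j$. Together with the quartic coefficient, it reads
\begin{equation}
\gamma_j=\frac T2\sum_\omega\int_{\bf k}\frac{\partial\xi_+}{\partial k_j}\frac{\partial\xi_-}{\partial k_j}\,g_+^2g_-^2,
\qquad
\beta=T\sum_\omega\int_{\bf k}g_+^2g_-^2 .
\label{coef}
\end{equation}
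For isotropic masses, $3M\gamma=T\sum_\omega\int_{\bf k}2\epsilon\,g_+^2g_-^2$. Since $2\epsilon-2\mu=g_+^{-1}+g_-^{-1}$, the integrand of $3M\gamma-2\mu\beta$ is $g_+g_-^2+g_+^2g_-=\partial(g_+g_-)/\partial\mu$. Therefore
\begin{equation}
2\mu\beta-3M\gamma=\left(\frac{\partial\alpha}{\partial\mu}\right)_{h}
=-Y-\eta\left(\frac{\partial\alpha}{\partial h}\right)_{\mu},
\qquad Y=\int_{\bf k}\frac{f}{2\epsilon}>0 .
\label{id}
\end{equation}
For the second form, note that at fixed $E$ the function $f$ depends only on $\epsilon-\mu$. A partial integration then gives $(\partial\chi/\partial\mu)_E=Y$.

Equation (\ref{id}) is our central result. A small gap changes the total density by $-|\Delta|^2\partial\alpha/\partial\mu$. Hence \emph{a Lifshitz point is regular if and only if the onset of pairing lowers the total density at fixed chemical potentials}. Moreover, $3M\gamma>2\mu\beta$ whenever $\eta\,\partial\alpha/\partial h\geq0$, so that $\gamma$ cannot vanish while $\beta\geq0$. For equal masses this condition always holds. There is then no regular Lifshitz point and no point with $\beta=\gamma=0$, although both were reported at weak coupling in Ref.~\cite{BGS}.

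For unequal masses we need the shape of the critical line. We introduce
\begin{equation}
\lambda=\sqrt r,\qquad b=\frac{\lambda-\lambda^{-1}}2,\qquad Q=\sqrt{1+b^2},\qquad u=\frac{QE}{\mu},\qquad t=\frac{QT}{\mu},
\end{equation}
and the functions
\begin{equation}
p_+(y)=\sqrt{1-y/\lambda},\qquad p_-(y)=\sqrt{1+\lambda y},\qquad S=p_++p_-,\qquad W=p_+p_- .
\end{equation}
The Fermi momenta are $k_0p_\pm(u)$, with $k_0=\sqrt{2m\mu}$. By Eq.~(\ref{xi}), $f$ is a thermal average over $E$ of its zero-temperature form, as in Maldague's formula \cite{Maldague}. We write $\langle O\rangle=\int dy\,O(y)/\{4t\cosh^2[(y-u)/2t]\}$, taking principal values and setting imaginary $p_\pm$ to zero. The zero-temperature integrals are elementary and give
\begin{equation}
\chi={\cal N}\langle L-2S\rangle,\qquad
Y=\frac{\cal N}{2\mu}\langle L\rangle,\qquad
\frac{\partial\chi}{\partial u}=-{\cal N}\left\langle\frac Sy\right\rangle ,
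\end{equation}
where ${\cal N}=mk_0/4\pi^2$ and $L=\sum_\pm\ln|(1+p_\pm)/(1-p_\pm)|$. The critical line is $\langle L-2S\rangle=s$, with $s=-\pi/k_0a$. On it, Eq.~(\ref{id}) becomes
\begin{equation}
2\mu\beta-3M\gamma=\frac{\cal N}{2\mu}\left[2b\langle S/y\rangle-2\langle S\rangle-s\right].
\label{crit}
\end{equation}

The ratio $\cosh^2(u/2t)/\cosh^2[(y-u)/2t]$ increases with $u$ for $y>0$ and decreases for $y<0$. So $\cosh^2(u/2t)\langle S/y\rangle$ increases strictly with $u$, and $\chi$ has a single maximum at fixed $t$. The critical line is therefore a dome with two flanks. The light flank lies at smaller $u$ and has $\partial\alpha/\partial h\geq0$. By Eq.~(\ref{id}), \emph{the light flank contains no regular Lifshitz point, whatever the mass ratio and the coupling}.

Since $S(y)\geq S(-y)$ for $y>0$, the maximum of $\chi$ lies at $u\leq0$, and at $u<0$ if $r>1$. At $E=0$, $\chi$ decreases with $T$, and at bounded $E/T$ it diverges logarithmically for $T\to0$. The part of the heavy flank with $E\geq0$ is thus a continuous curve, along which $E/T$ runs from $0$ to $\infty$ as $T$ is lowered. For $r>1$ the heavy atoms are in the majority whenever $E\geq0$. Indeed, $n_--n_+\propto\langle p_-^3-p_+^3\rangle$ increases with $u$, and is positive at $u=0$ by convexity.

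To locate the zeros of $\gamma$, we instead integrate over momentum first. We evaluate $p_\pm$, $S$ and $W$ at $z=u-i\nu$ with principal square roots, where $\nu=Q\omega/\mu$ takes the values $\nu_n=(2n+1)\pi t$. In real space, $g_\pm$ are Yukawa functions with decay constants $K_\pm=\mp ik_0p_\pm$ for $\nu>0$. We define
\begin{equation}
K=K_++K_-=2Qk_0\kappa,\qquad \kappa=\frac{i(p_--p_+)}{2Q}=\frac{iz}{S}.
\end{equation}
The momentum integrals give
\begin{equation}
\alpha({\bf q})-\alpha({\bf 0})=\frac{m_+m_-}{\pi q}\int_0^qdq'\;T\sum_\omega\frac{q'^2}{K(K^2+q'^2)}
\label{aq}
\end{equation}
and $\beta=(2m_+^2m_-^2/\pi)\,T\sum_\omega1/(K_+K_-K^3)$. Up to a common positive factor, $3M\gamma$ and $2\mu\beta$ are then equal to
\begin{equation}
G=\sum_{n\geq0}G_n,\quad G_n=\re\frac1{\kappa_n^3},\qquad\text{and}\qquad
B=\sum_{n\geq0}B_n,\quad B_n=\re\frac1{W_n\kappa_n^3}.
\label{GB}
\end{equation}

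\emph{Weak interactions.} --- Let $s\to\infty$, with $r$ and $x=E/T\geq0$ in bounded intervals. We have $\langle\ln|y|\rangle=\ln t+\ell(x)$, where $\ell(x)=\ln2\pi+\re\psi(1/2+ix/2\pi)$ and $\psi$ is the digamma function. Its derivative is
\begin{equation}
\ell'(x)=\sum_{n\geq0}\frac{4\pi^2(2n+1)x}{[(2n+1)^2\pi^2+x^2]^2}.
\label{ell}
\end{equation}
It is known from weak-coupling theory that $\ell''$ changes from positive to negative only at $x_*\simeq1.91$ \cite{Buzdin,CN}. There $\ell\simeq0.452$ and $\ell'\simeq0.450$.

The function $L-2S+\ln y^2$ equals $\ln16-4$ at $y=0$, and its derivative $(2-S)/y$ is bounded. On the critical line we therefore have
\begin{equation}
t=4e^{-2-\ell(x)-s/2}[1+O(t)],\qquad \langle S\rangle=2+O(t),\qquad \langle S/y\rangle=2\ell'(x)/t+O(1).
\end{equation}
Furthermore, $|S|=O(1+|z|^{1/2})$ and $|W|\geq1/2$. By dominated convergence, both $\nu_0^3G$ and $\nu_0^3B$ tend uniformly to $2\pi^2\ell''(x)$. So $\gamma$ and $\beta$ change sign only in a shrinking neighborhood of $x_*$, where Eq.~(\ref{crit}) tells us which does so first. Its right-hand side is positive for $b>(4+s)t/4\ell'(x_*)$, up to a relative error that vanishes in the limit. With $r-1=2b\lambda$, the threshold is
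\begin{equation}
r_{\rm c}-1\sim\frac{2e^{-2-\ell(x_*)}}{\ell'(x_*)}(4+s)e^{-s/2}
\simeq0.38\left(4+\frac{\pi}{k_0|a|}\right)e^{-\pi/2k_0|a|}.
\label{rc}
\end{equation}
Above this threshold the heavy flank first meets a regular Lifshitz point, and below it a tricritical point. In particular, every mixture with $r>1$ has a regular Lifshitz point at sufficiently weak attraction.

\emph{Strong interactions.} --- We now take $6.5\leq r\leq9.8$, so that $1.078<b<\sqrt2$, and prove the following statement.

\emph{Consider any continuous curve in the $(u,t)$ plane on which $\chi\geq0$ and $E\geq0$, and which runs from $E=0$ to $E=\pi T$. Then $\gamma$ is positive at its start and has a zero on it. Up to and including the first zero, $\beta>0$ and $\alpha({\bf q})>\alpha({\bf 0})$ for all ${\bf q}\neq{\bf 0}$. In contrast, every zero of $\gamma$ with $E\leq0$ has $\beta<0$.}

For every $1/a\leq0$ the critical line contains such a curve. So there is a regular Lifshitz point for a heavy majority, and none for a light majority. The corrections of Ref.~\cite{GBS} renormalize the chemical potentials and add a positive particle-hole bubble to $\alpha$. The critical line then has $\chi>0$ in the renormalized variables, and the statement applies whatever the size of these corrections.

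For the proof we use $c=(\lambda p_++p_-/\lambda)/2Q=\sqrt{1+\kappa^2}$, in terms of which
\begin{equation}
p_+=c+\frac{i\kappa}{\lambda},\quad S=2(c-ib\kappa),\quad W=1+2\kappa^2-2ib\kappa c,\quad
\nu+iu=\kappa S,\quad \frac{\partial\kappa}{\partial\nu}=-i\frac{\partial\kappa}{\partial u}=\frac c{2W}.
\label{param}
\end{equation}
We write $\kappa=\rho e^{i\theta}$, $\vartheta=\arg c$, $\varphi=-\arg W$ and $v=\re W^{-1}$. In the strip $0\leq u\leq b$ we have $0<\vartheta<\theta$, $0\leq\varphi<45^\circ$ and $|W|\geq1$. The Appendix derives these inequalities and four further properties of the strip:
\begin{enumerate}
\item[(a)] $\rho$ increases with $\nu$, and $\theta$ increases with $u$.
\item[(b)] $\theta$ decreases with $\nu$ wherever $30^\circ\leq\theta\leq45^\circ$.
\item[(c)] $\re\kappa^{-1}$ and $\re\kappa^{-3}$ do not increase with $u$ wherever $\theta\leq45^\circ$.
\item[(d)] $v_0/(2n+1)\leq v_n\leq v_0$.
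\end{enumerate}
It also gives two bounds at $u=0$,
\begin{equation}
\re\frac1\kappa\leq\sqrt{\frac{Q+1}{\nu}}\left(1+\frac1{2\nu}+\frac1{3\nu^2}\right),\qquad
\re\frac1{\kappa^3}\leq\bar G(\nu)\equiv\frac8{\nu^3}+\frac{5.5}{\nu^{5/2}}+\frac{1.67}{\nu^{3/2}} .
\label{bounds}
\end{equation}
By (a) and (c), they extend to all points of the strip with $\theta\leq45^\circ$. Below we use that $\sum_{n\geq1}(2n+1)^{-j}=(1-2^{-j})\zeta(j)-1$ has the values $0.68876$, $0.10434$, $0.05180$, $0.02714$ and $0.01468$ for $j=\frac32,\frac52,3,\frac72$ and $4$.

The interaction enters only through the condition $\chi\geq0$, which reads
\begin{equation}
\sum_{n\geq0}\left[\re\frac1{\kappa_n}-\sqrt{\frac{Q+1}{\nu_n}}\right]+(1-2^{-1/2})\zeta(\tfrac12)\sqrt{\frac{Q+1}{\nu_0}}\geq0 .
\label{chi}
\end{equation}
The sum represents $\chi$ minus its value at $\mu_\pm=0$. The last term is that value, $-\int_{\bf k}(N_++N_-)/2\epsilon$, in the same units, and $(1-2^{-1/2})\zeta(\frac12)=-0.42773$.

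We follow the phase $\theta_0$ of the lowest frequency along the curve. Write $\kappa=\kappa'+i\kappa''$ and $c=c'+ic''$. For $\theta>0$ we have $c'c''=\kappa'\kappa''$ and $c'\geq\kappa'$. Hence $c''\leq\kappa''$ and $\im\kappa c\geq2\kappa'\kappa''$, so that $u\geq2\rho^2(\sin2\theta-b\cos2\theta)$. This shows that
\begin{equation}
\theta<30^\circ\quad\text{whenever}\quad u\leq0 .
\label{start}
\end{equation}
Let $\theta_*=\arctan(2/3)\simeq33.7^\circ$. As long as $\theta_0\leq\theta_*$, we have $\im S\leq0$ and so $E/\pi T=u/\nu_0\leq2/3$. The curve must therefore reach $\theta_0=\theta_*$, and we call its part up to the first such point the arc.

The arc lies in the strip. Indeed, $\chi$ is largest at $u=0$, where Eqs.~(\ref{bounds}) and (\ref{chi}) require $0.845/\nu_0+0.369/\nu_0^2\geq0.4277$, so $\nu_0<3$. At $u=b$ this would give
\[
\tan\theta_0=\frac{\lambda-1}{\lambda+1}\,\frac{Q+\sqrt{Q^2+\nu_0^2}}{\nu_0}>\frac23 .
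\]
By (b), we thus have $0<\theta_n\leq\max(\theta_0,30^\circ)$ on the arc. Where $\theta_0<30^\circ$, every term in Eq.~(\ref{GB}) is positive, and so are $\gamma$ and $\beta$.

It remains to treat the band $30^\circ\leq\theta_0\leq\theta_*$, where we omit the index $0$ on $\rho$, $\theta$, $\kappa$ and $c$. With $\kappa c=U+iV$ we have
\begin{equation}
2U^2=\rho^2\left(|c|^2+\cos2\theta+\rho^2\cos4\theta\right),\qquad \nu_0=2U+2b\rho^2\sin2\theta .
\label{U}
\end{equation}
Since $|c|^2\geq-\re(c^2e^{-6i\theta})=-\cos6\theta-\rho^2\cos4\theta$, we find $U^2\geq\rho^2\sin2\theta\sin4\theta$. This is smallest at $\theta_*$, which gives
\begin{equation}
U\geq0.809\rho,\qquad \nu_0\geq\rho\,(1.618+1.867\rho).
\label{nu}
\end{equation}
Inserting Eq.~(\ref{bounds}) for $n\geq1$ into Eq.~(\ref{chi}), we obtain
\begin{equation}
\left[\frac{\nu_0\cos^2\theta}{\rho^2(Q+1)}\right]^{1/2}+\frac{0.345}{\nu_0}+\frac{0.035}{\nu_0^2}\geq1.4277 .
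\label{chib}
\end{equation}
By Eq.~(\ref{U}), $\nu_0\cos^2\theta/\rho^2$ decreases with both $\rho$ and $\theta$ in the band. For $\rho\geq5/8$ it is thus at most $2.111+1.300b\leq1.46(Q+1)$, while $\nu_0\geq1.74$. The left-hand side of Eq.~(\ref{chib}) would then be below $1.42$. We conclude that $\rho<5/8$.

Next we bound the higher frequencies. Let $\tau=1.618/(1.618+1.867\rho)$, which lies in $[0.58,1]$. Equation (\ref{nu}) gives $\rho/\nu_0\leq\tau/1.618$ and $\rho^2/\nu_0\leq(1-\tau)/1.867$. Using $\tau\sqrt{1-\tau}\leq0.385$, we find
\begin{align}
\rho^3\sum_{n\geq1}\bar G(\nu_n)&\leq0.098\tau^3+0.062\tau+0.451(1-\tau)^{3/2}<0.18,\label{tail1}\\
\rho^3\sum_{n\geq1}\frac{2n}{2n+1}\bar G(\nu_n)&\leq0.071\tau^3+0.046\tau+0.383(1-\tau)^{3/2}<0.145 .\label{tail2}
\end{align}
Both functions of $\tau$ are convex, so only the end points need checking. At the end of the arc, $\rho^3G_0=\cos3\theta_*<-0.19$. By Eq.~(\ref{tail1}), $\gamma$ is negative there, and it must have a zero on the arc.

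We now show that $G\geq0$ implies $B>0$ in the band. We use
\begin{equation}
B_n=v_nG_n+v_n\rho_n^{-3}\tan\varphi_n\sin3\theta_n ,
\label{Bn}
\end{equation}
where the last term is nonnegative and $\sin3\theta_0>0.981$. First let $1/8\leq\rho\leq5/8$. Then $V^2=\rho^2|c|^2-U^2\leq(0.767\rho)^2$, and
\begin{equation}
\tan\varphi_0=\frac{bU-\rho^2\sin2\theta}{\frac12+\rho^2\cos2\theta+bV}
\geq\frac{\rho\,(0.872-0.924\rho)}{0.5+0.5\rho^2+0.827\rho}\geq0.151 .
\end{equation}
The last step is a quadratic inequality that holds at both end points. With (d) and Eq.~(\ref{tail2}) we obtain
\begin{equation}
B-v_0G\geq v_0\rho^{-3}\left(0.981\times0.151-0.145\right)>0 .
\end{equation}

For $\rho\leq1/8$ we compare $B$ with $G$ itself. Here $|W_0|\leq1.39$ and $-\im W_0\geq1.51\rho$. As $G_0\leq0$ and $v_0\leq1$, Eq.~(\ref{Bn}) gives $B_0-G_0\geq0.76/\rho^2$. For $n\geq1$ we use the termwise form of Eq.~(\ref{id}), which follows from Eq.~(\ref{param}), together with (c):
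\begin{equation}
G_n-B_n=2\re\frac1{W_n\kappa_n}+4b\frac{\partial}{\partial u}\re\frac1{\kappa_n}
\leq\frac2{\nu_n}\left(\frac1{|p_+|}+\frac1{|p_-|}\right)\leq\frac{2\sqrt{2Q+2}}{\nu_n^{3/2}} .
\end{equation}
These terms add up to at most $1.57\rho^{-3/2}\leq0.56/\rho^2$, so $B>G$. Thus $\beta>0$ at every point of the arc with $\gamma\geq0$.

At these points no nonzero pair momentum is favored. With $\sigma_n=q'^2/|K_n|^2$, the real part of the summand in Eq.~(\ref{aq}) is proportional to
\begin{equation}
\frac{G_n}{1+\sigma_n}+\frac{4\sigma_n\sin^2\theta_n\cos\theta_n\,(2\cos2\theta_n+\sigma_n)}{\rho_n^3(1+\sigma_n)\,|e^{2i\theta_n}+\sigma_n|^2}.
\end{equation}
The second term is positive. By (b) the negative $G_n$ precede the positive ones, and by (a) the weights $1/(1+\sigma_n)$ increase with $n$. The first terms therefore have a nonnegative sum when $G\geq0$. Hence $\alpha({\bf q})>\alpha({\bf 0})$, and at a zero of $\gamma$ the coefficient of $q^4$ is strictly positive.

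Finally, suppose that $\gamma=0$ at some $u\leq0$. By Eq.~(\ref{start}), some frequency $\nu$ must have $\theta\leq-30^\circ$. Writing $p_\pm=R_\pm\pm iI_\pm$ there, this implies $R_+\geq A\equiv R_-+I_-/\sqrt3$. From $rp_+^2+p_-^2=r+1$ and $|p_-|^2\leq3A^2$ we get $A^2\leq(r+1)/(r-3)\leq15/7$. Since also $A^2\geq4R_-I_-/\sqrt3=2\lambda\nu/\sqrt3$, we have $\lambda t<0.6$. Moreover $I_-\geq I_+$, so $\arg(\nu+iu)\leq\theta$ and $x\leq-\pi/\sqrt3$. At $x=-\pi/\sqrt3$, the bound $(S-2)/y\leq\lambda$ and the first term of Eq.~(\ref{ell}) give $\langle S/y\rangle\leq\lambda-0.82/t<0$. All smaller $x$ are then on the light side of the maximum of $\chi$, so $\beta<0$ by Eq.~(\ref{id}). This completes the proof.

\emph{Anisotropy.} --- Anisotropic dispersions were proposed as a protection against thermal fluctuations in Refs.~\cite{Zdybel,Kawamura}, and species-dependent Fermi surface shapes were studied in Ref.~\cite{Feiguin}. A mass anisotropy common to both species can be scaled away \cite{Devreese}. We therefore change only the heavy dispersion, to $(k^2-\delta\,k_z^2)/2m_-$ with small $\delta>0$. This models a weak species-selective lattice of short period. The vacuum subtraction in $\chi$ is made with the new dispersion, so that $1/a=0$ remains the resonance.

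Expanding Eq.~(\ref{coef}) in $\delta$ and averaging over angles gives
\begin{equation}
\gamma_\perp-\gamma_z=\delta\left(\gamma-\frac{J}{15m_+m_-^2}\right)+O(\delta^2),\qquad
J=T\sum_\omega\int_{\bf k}k^4g_+^2g_-^3 .
\label{split}
\end{equation}
The radial integral in $J$ is
\[
\int_0^\infty\frac{k^6\,dk}{(k^2+K_+^2)^2(k^2+K_-^2)^3}=\frac{\pi(K+3K_+)}{16K^4}.
\]
With $p_+=c+i\kappa/\lambda$, we find that $J$ is a positive multiple of
\begin{equation}
\left(2Q+\frac3\lambda\right)G-3\sum_{n\geq0}\frac{|c_n|}{\rho_n^4}\sin(4\theta_n-\vartheta_n).
\end{equation}
On the arc every sine is positive, because $0<\vartheta_n<\theta_n\leq\theta_*$. Hence $J<0$ at every zero of $\gamma$ on the arc.

Now fix $6.5\leq r\leq9.8$ and $1/a\leq0$. All coefficients are smooth in $\delta$, and $\partial\alpha/\partial E>0$ on the arc, so the arc moves continuously with $\delta$. For small $\delta$, $\gamma_z$ still changes sign along it. Its first zero approaches the compact set of zeros of $\gamma$, on which $\beta$, $-J$ and the $q^4$ coefficient are strictly positive. Near that set, Eq.~(\ref{split}) gives $\gamma_\perp>\gamma_z$. For all sufficiently small $\delta>0$, the heavy flank therefore first meets a point with
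\begin{equation}
\alpha=\gamma_z=0,\qquad\gamma_\perp>0,\qquad\beta>0,
\end{equation}
and with a positive coefficient of $q_z^4$. This is a regular uniaxial Lifshitz point, for which three dimensions lie above the lower critical dimension \cite{Grest,Zdybel}.

\emph{Conclusion.} --- In mean-field theory, the choice between a Lifshitz and a tricritical point is made by the sign of the density change upon pairing. This criterion excludes a regular Lifshitz point for equal masses and on the light flank, and gives the weak-coupling threshold of Eq.~(\ref{rc}). For ${}^6$Li-${}^{40}$K and ${}^6$Li-${}^{53}$Cr we have proved that a regular Lifshitz point exists from unitarity to the BCS limit, and that a small anisotropy of the heavy mass makes it uniaxial.

Several questions remain. The interval $6.5\leq r\leq9.8$ reflects our estimates and is not sharp. Our analysis is local in $\Delta$, so it does not exclude a first-order transition to a distant minimum, although none was found numerically for the heavy majority of the unitary ${}^6$Li-${}^{40}$K mixture \cite{BS}. A selfenergy that depends on $\Delta$ would add a term to Eq.~(\ref{id}), which at weak coupling can exceed the small splitting behind Eq.~(\ref{rc}). Lastly, we have not calculated how far critical fluctuations shift the uniaxial Lifshitz point, which determines how much anisotropy an experiment needs.

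\emph{Appendix.} --- For $u\geq0$ we have $\re p_->\re p_+$, so $\theta>0$, and $c^2=1+\kappa^2$ gives $0<\vartheta<\theta$. With $d=b-u$ we have $W^2=Q^2+(\nu-id)^2$. In the strip its real part exceeds one and its imaginary part is nonpositive, so $0\leq\varphi<45^\circ$ and $|W|\geq1$.

Property (a) follows from $\partial\ln\rho/\partial\nu=\partial\theta/\partial u=\re(c/2W\kappa)$, since the phase $\vartheta+\varphi-\theta$ lies between $-90^\circ$ and $45^\circ$.

For (b), the sign of $-\partial\theta/\partial\nu$ is that of
\[
\im(W\kappa/c)=\im(\kappa c)+\im(\kappa^3/c)-2b\rho^2\cos2\theta .
\]
For $30^\circ\leq\theta\leq45^\circ$ the first two terms are positive. Their product is $\frac12\rho^4[\cos(2\theta-2\vartheta)-\cos4\theta]\geq\frac12\rho^4(\cos2\theta-\cos4\theta)\geq\frac12\rho^4$. Their sum is thus at least $\sqrt2\rho^2$, which exceeds $2b\rho^2\cos2\theta$.

For (c), the sign of $\partial\re\kappa^{-j}/\partial u$ is that of $-\sin[(j+1)\theta-\varphi-\vartheta]$. For $j=1,3$ it suffices to show $2\theta\geq\varphi+\vartheta$, that is, $\im(W\kappa^2/c)\geq0$. By Eq.~(\ref{param}), $W\kappa^2/c=\kappa(\nu+iu)-\kappa^2/c$. For $\theta\leq45^\circ$ we have $c'\geq1$, so the imaginary part is at least $\kappa''(\nu-2\kappa')$. This is nonnegative, because $\nu=2\kappa'c'-2\kappa''c''+4b\kappa'\kappa''$ and $c''\leq\kappa''\leq\kappa'$.

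For (d), we use
\[
-\frac{\partial v}{\partial\nu}=\re\frac{\nu-id}{W^3},\qquad
\frac{\partial(\nu v)}{\partial\nu}=\re\frac{Q^2-d^2-i\nu d}{W^3}.
\]
Since $\tan\varphi\leq\frac12\tan2\varphi=\nu d/(Q^2-d^2+\nu^2)$, both numerators have a phase between $-90^\circ$ and $-\varphi$. Both fractions then have a phase between $-90^\circ$ and $2\varphi$, and a nonnegative real part.

For Eq.~(\ref{bounds}), set $u=0$, so that $1/\kappa=S/\nu$. Write $\sqrt{1+iw}=R+iI$, with $w_+=\nu/\lambda$ and $w_-=\lambda\nu$ for the two species. Squaring shows that $R\leq\sqrt{w/2}\,(1+1/2w+1/8w^2)$. Adding the two species gives the first bound, since $\lambda^{1/2}+\lambda^{-1/2}=\sqrt{2Q+2}$ and $(2Q-1)/8<1/3$. For the second bound we have
\[
\re S^3=4R_++(3r-1)w_+I_++4R_--(1-3/r)w_-I_- .
\]
From $R^2-I^2=1$ and $2RI=w$ it follows that $R\leq1+\sqrt{w/2}$ and
\[
\frac{R-1}{2}\leq w\left(\sqrt{\frac w2}-I\right)=\frac{2RI^{3/2}}{(R+I)(\sqrt R+\sqrt I)}\leq\frac12\sqrt{\frac w2}.
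\]
We use the lower bound for the light atoms, where $3r-1\geq8$, and the upper bounds for the heavy atoms. The result is
\[
\re S^3\leq8+\left(\frac92-\frac3{2r}\right)\sqrt{\frac{\lambda\nu}2}+(4-2Q)\sqrt{Q+1}\;\nu^{3/2}.
\]
For $6.5\leq r\leq9.8$, the coefficients of $\nu^{1/2}$ and $\nu^{3/2}$ are below $5.5$ and $1.67$.

\end{document}
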